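\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\CD}{\mathrm{CD}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\bd}{\partial M}
\newcommand{\dm}{\,d\mu_{\partial M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\scalar}[1]{\left\langle #1\right\rangle}

\begin{document}
\title{Sharp Poincar\'e and Minkowski inequalities on convex boundaries under the Curvature-Dimension condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kolesnikov and Milman proved a Poincar\'e-type inequality on the strictly convex boundary of an $n$-dimensional weighted manifold satisfying $\CD(0,N)$. We find its optimal form under $\CD(\rho,N)$ for all $\rho>0$ and $N\in[n,\infty]$. Their coefficient $\frac{N-1}{N}$ is replaced by a strictly smaller function of the ratio of volume to boundary area, and equality holds only on spherical caps. This inequality is false when $N\le0$ or $\rho<0$. For non-negative test functions we prove a stronger, nonlinear inequality, which does extend to these two regimes (to the second for finite $N\ge n$ and under uniform convexity). It yields a sharp version of Minkowski's second inequality under a Ricci lower bound. The proofs use a needle decomposition in place of the Reilly formula.
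\end{abstract}

\section{Introduction}

Let $(M,g)$ be a compact connected Riemannian manifold of dimension $n\ge2$ with non-empty boundary, and let $\mu=e^{-V}\mathrm{Vol}_M$. All of these data are smooth. We write $\nu$ for the outer unit normal, $\II$ for the second fundamental form of $\bd$, and
\[
\mu_{\bd}=e^{-V}\mathrm{Vol}_{\bd},\qquad H_\mu=\operatorname{tr}\II-\scalar{\nabla V,\nu},\qquad A=\mu_{\bd}(\bd),\qquad r=\frac{\mu(M)}{A}.
\]
For $N\in(-\infty,0]\cup[n,\infty]$, the Bakry--\'Emery condition $\CD(\rho,N)$ is
\[
\Ric_{\mu,N}:=\Ric_g+\nabla^2V-\tfrac1{N-n}\,dV\otimes dV\ \ge\ \rho g,
\]
where $V$ must be constant if $N=n$.

Kolesnikov and Milman \cite[Theorem 1.1]{KM}, generalizing a Euclidean result of Colesanti \cite{Co}, showed that if $\CD(0,N)$ holds and $\II>0$, then every $f\in C^1(\bd)$ satisfies
\begin{equation}\label{KM}
\int_{\bd}H_\mu f^2\dm-\frac{N-1}{N}\,\frac{(\int_{\bd}f\dm)^2}{\mu(M)}\le\int_{\bd}\scalar{\II^{-1}\nabla f,\nabla f}\dm .
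\end{equation}
This is an infinitesimal Brunn--Minkowski inequality, and the coefficient of the second term measures the concavity of the volume. We determine how that coefficient depends on the curvature bound $\rho$.

\subsection{Poincar\'e-type inequalities on $\bd$}

For $h\in\R$, let $J_h:[0,T_h)\to(0,\infty)$ be the maximal solution of
\[
(\log J)''+\tfrac1{N-1}\big((\log J)'\big)^2=-\rho,\qquad J(0)=1,\quad J'(0)=-h,
\]
and set
\[
F(h)=\int_0^{T_h}J_h\,dt\in(0,\infty],\qquad \HH(s)=\HH_{\rho,N}(s)=\sup\{h:F(h)\ge s\}\quad(s>0).
\]
Thus $\HH(s)$ is the mean curvature of the model ball whose ratio of volume to area is $s$. For example,
\begin{gather*}
\HH_{0,N}(s)=\frac{N-1}{Ns},\qquad \HH_{1,2}(s)=\frac{1-s^2}{2s},\\
\HH_{N-1,N}\Big(\frac{\int_0^R\sin^{N-1}t\,dt}{\sin^{N-1}R}\Big)=(N-1)\cot R,\qquad
\HH_{1,\infty}\Big(\frac{\Phi(x)}{\Phi'(x)}\Big)=-x,
\end{gather*}
where $\Phi$ is the Gaussian distribution function.

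\begin{thm}[Sharp Colesanti Inequality]\label{main}
Let $(M,g,\mu)$ satisfy $\CD(\rho,N)$ with $\rho>0$ and $N\in[n,\infty]$, and let $\II>0$. Then for all $f\in C^1(\bd)$,
\begin{equation}\label{sharp}
\int_{\bd}H_\mu f^2\dm-r\HH(r)\,\frac{(\int_{\bd}f\dm)^2}{\mu(M)}\le\int_{\bd}\scalar{\II^{-1}\nabla f,\nabla f}\dm .
\end{equation}
Equality holds for $f\not\equiv0$ if and only if $N=n$, $f$ is constant, and $M$ is a geodesic ball in the sphere of curvature $\rho/(n-1)$.
\end{thm}

The coefficient $r\HH(r)$ is strictly smaller than $\frac{N-1}{N}$, tends to it as $\rho r^2\to0$, and is negative when $\rho r^2$ is large. It is best possible for every $n$, $N$, $\rho$ and every attainable $r$ (Proposition \ref{opt}). The range of parameters cannot be enlarged: \eqref{sharp} fails for $N\le0$ and for $\rho<0$ (Proposition \ref{fail}).

Both counterexamples use test functions which change sign, and for non-negative functions much more is true. Call $(\rho,N)$ \emph{admissible} if either $\rho\ge0$ and $(\rho,N)\ne(0,0)$, or $\rho<0$ and $n\le N<\infty$. These are the cases in which $\HH$ is finite. Put
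\[
\tau=0\quad(\rho\ge0),\qquad \tau=\sqrt{(N-1)|\rho|}\quad(\rho<0),
\]
and, when $\II>\tau/2$,
\[
\Q(f)=\int_{\bd}H_\mu f^2\dm-\int_{\bd}\scalar{(\II-\tfrac\tau2)^{-1}\nabla f,\nabla f}\dm .
\]

\begin{thm}[Nonlinear Colesanti Inequality]\label{nonlin}
Let $(M,g,\mu)$ satisfy $\CD(\rho,N)$ with $(\rho,N)$ admissible, and let $\II>\tau/2$. If $f\in C^1(\bd)$ is non-negative and $\int_{\bd}f\dm=\mu(M)$, then
\[
\Q(f)\le\int_{\{f>0\}}f^2\,\HH(f)\dm .
\]
\end{thm}

For arbitrary $f$ outside the range of Theorem \ref{main} we obtain the following. The first part strictly improves \eqref{KM}, and the second extends it to negative curvature.

\begin{thm}\label{rest}
Let $(M,g,\mu)$ satisfy $\CD(\rho,N)$ and let $\II>\tau/2$.
\begin{enumerate}
\item If $\rho>0$ and $N<0$, then \eqref{KM} holds with $\frac{N-1}N$ replaced by
\[
\tfrac{N-1}N\big(1+2\tfrac{N-1}N\rho r^2\big)^{-1/2}.
\]
\item If $\rho<0$ and $n\le N<\infty$, then for all $f\in C^1(\bd)$,
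\[
\Q(f)\le\tau\int_{\bd}f^2\dm+\frac{N-1}N\frac{(\int_{\bd}f\dm)^2}{\mu(M)}.
\]
\end{enumerate}
\end{thm}

We do not claim that the constants in Theorem \ref{rest}, or the threshold $\tau/2$, are optimal.

\subsection{Connections to the Brunn--Minkowski Theory}

Taking $f\equiv r$ in Theorem \ref{nonlin} gives:

\begin{cor}[Sharp Minkowski Inequality]\label{mink}
Under the assumptions of Theorem \ref{nonlin} on $(M,g,\mu)$,
\[
\frac1A\int_{\bd}H_\mu\dm\le\HH\Big(\frac{\mu(M)}A\Big).
\]
\end{cor}

Equality holds for those geodesic balls in space forms which satisfy the assumptions. In particular, among smooth strictly convex bodies in $S^n$ with a given ratio of volume to area, caps maximize the average mean curvature. On $S^2$ this is the isoperimetric inequality. The same statement holds for domains in hyperbolic $3$-space with $\II>1$.

For $\rho=0$, Corollary \ref{mink} is due to Reilly \cite{Re} when $N=n$, to Huang and Ruan \cite{HR} when $N>n$, and to \cite{KM} when $N<0$. For $\rho>0$ it says that $r\le F(\frac1A\int H_\mu\dm)$. As $F$ is convex, this strengthens, for convex boundaries, the Heintze--Karcher inequality $r\le\frac1A\int F(H_\mu)\dm$ \cite{HK}. Consequences for the growth of the volume are given in Section \ref{sec:BM}.

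Several earlier results take curvature into account in other ways. Xia \cite{Xi} proved a sharp Minkowski inequality in space forms, in which the integrals are weighted by a static potential and convexity is measured relative to that potential. Fu and Wang \cite{FW} obtained quadratic inequalities, with constant coefficients, for the intrinsic volumes of convex cones. Miao--Wang \cite{MW} and Kwong--Miao \cite{KwM} proved boundary inequalities of the dual type, involving $\Delta_{\bd}f$. Armeniakos and Ulivelli \cite{AU} refined \eqref{KM} for log-concave measures on $\R^n$.

Closest to Theorem \ref{main} is the Gaussian inequality of Kolesnikov and Milman \cite{KM2}, derived from Ehrhard's inequality. For the Gaussian measure itself it is stronger than \eqref{sharp}, but they showed that it fails for general $\CD(1,\infty)$ measures. Theorem \ref{main} is the sharp statement for that class. Not every boundary estimate improves to its spherical value under positive curvature: Li and Zhao \cite{LZ} showed that the spectral gap of a convex boundary does not.

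Our proof uses Klartag's Riemannian version \cite{Kl} of the localization method of Payne--Weinberger, Gromov--Milman and Kannan--Lov\'asz--Simonovits. We spread $f\mu_{\bd}$ over a thin layer carrying a steep convex potential, and transport it to the bulk along geodesics. In the layer we use a one-dimensional computation of Brascamp--Lieb type \cite{BL}. In the bulk we compare with the model densities, which are familiar from \cite{HK,Mi}.

\section{Preliminaries}

\subsection{Notation and the model profile}

Throughout this section $(\rho,N)$ is admissible, and
\[
\kappa=\tfrac1{N-1}\in[-1,1],\qquad\theta=1+\kappa=\tfrac N{N-1},\qquad G(s)=s(\HH(s)-\tau),\qquad P(s)=sG(s).
\]
A \emph{$\CD(\rho,N)$ density} on an interval is a smooth function $\Psi>0$ such that $H:=(\log\Psi)'$ satisfies
\begin{equation}\label{ric}
H'\le-\rho-\kappa H^2 .
\end{equation}
It is a \emph{model density} if equality holds. For $\kappa\neq0$ we have $J_h=w^{1/\kappa}$, where $w''+\kappa\rho w=0$, $w(0)=1$ and $w'(0)=-\kappa h$. For $\kappa=0$ we have $J_h=e^{-ht-\rho t^2/2}$. If $\kappa<0$ and $T_h<\infty$, then $F(h)=\infty$, because $1/\kappa\le-1$.

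\begin{lem}\label{profile}
\begin{enumerate}
\item $\HH$ is finite and continuous. Any $\CD(\rho,N)$ density on $[x_0,x_1]$ satisfies $H(x_1)\le\HH\big(\int\Psi/\Psi(x_1)\big)$.
\item $G$ is non-increasing and $P(0+)=0$.
\item Wherever $F(h)<\infty$ and $\rho+\kappa h^2\ne0$, the function $F$ is smooth and
\begin{equation}\label{ode}
(\rho+\kappa h^2)F'=hF-1 .
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
(1) By the explicit formulas, $F$ is non-increasing, strictly so where finite, with $F(-\infty)=\infty$ and $F(+\infty)=0$. Hence $\HH$ is finite and continuous. Riccati comparison gives $\Psi(x_1-t)\le\Psi(x_1)J_{H(x_1)}(t)$, and so $\int\Psi\le\Psi(x_1)F(H(x_1))$.

(2) Let $\rho\ge0$, and indicate the dependence on $\rho$ by a subscript. Rescaling $t$ gives
\begin{equation}\label{scale}
F_\rho(h/s)=sF_{\rho s^2}(h),\qquad\text{so}\qquad G(s)=\sup\{h:F_{\rho s^2}(h)\ge1\}.
\end{equation}
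By comparison, $F_\rho(h)$ is non-increasing in $\rho$, and $F_0(h)=1/(\theta h)$ for $h>0$. So $G$ is non-increasing and $G\le1/\theta$.

If $\rho<0$, then $F=\infty$ on $(-\infty,\tau)$, and for $k\ge0$,
\[
\frac{F(\tau+k/s)}s=\int_0^\infty\Big(e^{-\kappa\tau st}-k\,\frac{\sinh(\kappa\tau st)}{\tau s}\Big)_+^{1/\kappa}dt .
\]
This is non-increasing in $s$ and at most $1/(\theta k)$, so the same conclusions hold.

It follows that $P(0+)=0$ unless $N=0$. In that case, for $h>0$ we have $J_h(t)\le(\cosh\sqrt\rho\,t)^{-1/4}(ht)^{-3/4}$. So $F(h)\le Ch^{-3/4}$ and $P(s)\le C's^{2/3}$.

(3) The function $h(t)=-(\log J_h)'(t)$ solves $h'=\rho+\kappa h^2$, and $J_h(t)F(h(t))=\int_t^{T_h}J_h$ for $t$ near $0$. Differentiate at $t=0$.
\end{proof}

\begin{lem}\label{concave}
If $\rho>0$ and $N\in[n,\infty]$, then $G'<0$ and $P''<0$ on $(0,\infty)$.
\end{lem}

\begin{proof}
Here $F$ is finite everywhere. Put $z=1/F$, $y=z'$ and $D=\rho+\kappa h^2>0$. We have $z(-\infty)=0$. For $h>0$, \eqref{scale} gives $hF(h)=F_{\rho/h^2}(1)$. Hence $z>\theta h$, and $z/h\to\theta$ as $h\to\infty$. By \eqref{ode}, $Dy=z^2-hz$, so $y>0$. Differentiating twice,
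\begin{equation}\label{yeq}
Dy''=\big(2z-(1+4\kappa)h\big)y'+2y(y-\theta).
\end{equation}

First, $y\le\theta$. Otherwise, since $\liminf_{h\to-\infty}y=0$, there is $h_1$ with $y(h_1)>\theta$ and $y'(h_1)>0$. At a first zero of $y'$ after $h_1$ we would have $y''\le0$, whereas \eqref{yeq} gives $y''>0$. So $y\ge y(h_1)>\theta$ on $[h_1,\infty)$, contradicting $z/h\to\theta$.

Second, $y'\ge0$. The last term of \eqref{yeq} is non-positive, so if $y'(h_1)<0$ then $y'<0$ on $[h_1,\infty)$. Then $\lim_{h\to\infty}y<\theta$, which again contradicts $z/h\to\theta$.

Thus $z^{-1}$ is concave, and so is $G(s)=s\,z^{-1}(1/s)$. At $h=\HH(s)$ we have $G'(s)=h-z/y<0$, since $z>\max(0,\theta h)$ and $0<y\le\theta$. Finally, $P''=2G'+sG''<0$.
\end{proof}

\subsection{Inequalities on an interval}

A \emph{configuration} is a $\CD(\rho,N)$ density $\Psi$ on $[x_0,x_1]$ together with a function $X$ solving $(X\Psi)'=\Psi$. Its outward boundary values are
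\[
X_1=X(x_1),\quad H_1=H(x_1),\quad X_0=-X(x_0),\quad H_0=-H(x_0),\quad\Psi_i=\Psi(x_i),
\]
and we set
\[
m=\int_{x_0}^{x_1}\Psi,\qquad E=\sum_{i=0,1}(H_i-\tau)X_i^2\Psi_i .
\]
If $X$ vanishes at an interior point, the configuration splits there into two, and both $m$ and $E$ are additive. After a reflection, each piece has $X\ge0$.

Suppose $X_0,X_1\ge0$. Then $X$ has a zero, and the piece ending at $x_i$ has mass $X_i\Psi_i$. Lemma \ref{profile}(1) gives
\begin{equation}\label{pos}
E\le\sum_{i:X_i>0}P(X_i)\Psi_i .
\end{equation}
Configurations with inflow at one end need a further argument.

\begin{lem}\label{through}
If $X\ge0$ on $[x_0,x_1]$, then $E\le\Pi(m/\Psi_1)\Psi_1$, where
\[
\Pi(s)=\begin{cases}P(s),&\rho>0,\ n\le N\le\infty,\\ s(\theta^2+2\theta\rho s^2)^{-1/2},&\rho>0,\ N<0,\\ s/\theta,&\rho<0,\ n\le N<\infty.\end{cases}
\]
In each case $\Pi$ is concave and $\Pi(0+)=0$.
\end{lem}

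\begin{proof}
The last assertion is Lemma \ref{concave} in the first case and is elementary in the others. Normalize $\Psi_1=1$.

\emph{The case $\rho>0$.} The function $\alpha=H/\Psi$ satisfies $\alpha'\le-(\rho+\theta H^2)/\Psi<0$. With $\alpha_i=\alpha(x_i)$ and $p=(X\Psi)(x_0)\ge0$,
\[
E=\alpha_1(m+p)^2-\alpha_0p^2 .
\]
If $\alpha_1\le0$, then $E\le\alpha_1m^2=H_1m^2$. This is at most $\min(0,P(m))$ by Lemma \ref{profile}(1), and we are done. If $\alpha_1>0$, then $H>0$ throughout, and maximizing over $p$ gives
\begin{equation}\label{maxp}
E\le\frac{m^2}{1/\alpha_1-1/\alpha_0}.
\end{equation}
Regard $k=1/H$ as a function of $v=\Psi\in[\Psi_0,1]$, and put $k=0$ on $(0,\Psi_0)$. Then $\int_0^1k\,dv=m$, and on $[\Psi_0,1]$ the inequality \eqref{ric} becomes
\begin{equation}\label{keq}
v\,\frac{dk}{dv}\ge\kappa k+\rho k^3 .
\end{equation}
Since $1/\alpha=vk$, integration gives
\begin{equation}\label{kint}
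\frac1{\alpha_1}-\frac1{\alpha_0}\ge\theta m+\rho\int_0^1k^3\,dv .
\end{equation}
For $N<0$, Jensen's inequality $\int k^3\ge m^3$ now yields $E\le m/(\theta+\rho m^2)\le\Pi(m)$.

For $N\ge n$, let $h=\HH(m)\ge H_1>0$, and let $k_*$ be the function associated in the same way with the model density $x\mapsto J_h(-x)$. It is positive on $(0,1]$ and satisfies \eqref{keq} with equality, so it is increasing. Moreover,
\[
\int_0^1k_*=F(h)=m,\qquad \frac1h=k_*(1)=\theta m+\rho\int_0^1k_*^3 .
\]
By \eqref{keq}, once $k$ exceeds $k_*$ it stays above it. So there is $v_*\in[0,1]$ with $k\le k_*$ on $(0,v_*)$ and $k\ge k_*$ on $(v_*,1)$. Therefore
\[
k^3-k_*^3\ge3k_*^2(k-k_*)\ge3k_*(v_*)^2(k-k_*),
\]
and the right-hand side has integral zero. The right-hand side of \eqref{kint} is thus at least $1/h$, and \eqref{maxp} gives $E\le hm^2=P(m)$.

\emph{The case $\rho<0$.} Now \eqref{ric} reads $H'\le\kappa(\tau^2-H^2)$ with $\kappa>0$, and
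\[
E=\big((H-\tau)X^2\Psi\big)(x_1)-\big((H+\tau)X^2\Psi\big)(x_0).
\]
If $H(x_1)\ge\tau$, then $H\ge\tau$ throughout, and
\[
\big((H-\tau)X^2\Psi\big)'\le\big(2X(H-\tau)-\theta X^2(H-\tau)^2\big)\Psi\le\Psi/\theta .
\]
Hence $E\le m/\theta$. If $H(x_1)<\tau$ and $H(x_0)\ge-\tau$, then $E\le0$. Finally, if $H(x_0)<-\tau$, then $H$ and $\Psi$ decrease while $X^2\Psi=(X\Psi)^2/\Psi$ increases, so again $E\le0$.
\end{proof}

\subsection{Needle decomposition}

\begin{thm}[Klartag {\cite[Theorems 1.2, 1.4, 1.5]{Kl}}]\label{needle}
Let $(\Omega,g,\mu)$ be a smooth, geodesically convex weighted manifold without boundary, of finite measure and diameter, satisfying $\CD(\rho,N)$. Let $\omega$ be bounded and measurable with $\int\omega\,d\mu=0$. Then there are a partition of $\Omega$ and a disintegration $\mu=\int\mu_I\,d\mathfrak m(I)$ along it, such that for $\mathfrak m$-a.e.\ piece $I$:
\begin{enumerate}
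\item $\int\omega\,d\mu_I=0$;
\item either $I$ is a point, or $\mu_I$ has a $\CD(\rho,N)$ density with respect to arclength on an open minimizing geodesic.
\end{enumerate}
The geodesics are the transport rays of any maximizer of $\int u\omega\,d\mu$ among $1$-Lipschitz functions $u$.
\end{thm}

We apply this to the interior of $M$, which is geodesically convex when $\II>0$. By compactness, $M$ also satisfies $\CD(-C_0,\infty)$ for some $C_0\ge0$. The partition does not depend on the curvature condition, and conditional measures along a given partition are almost everywhere unique up to normalization. Hence almost every needle satisfies, in addition to \eqref{ric},
\begin{equation}\label{C0}
H'\le C_0 .
\end{equation}

\section{Poincar\'e-type inequalities on $\bd$}

\subsection{Reduction to dimension one}

\begin{prop}\label{loc}
Let $(M,g,\mu)$ satisfy $\CD(\rho,N)$ with $(\rho,N)$ admissible, and let $\II>\tau/2$. Let $a\in\R$, and let $\beta:\R\to\R$ be upper semi-continuous, with
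\[
\beta(0)\ge0,\qquad\beta(Y)\le C(1+|Y|),\qquad c\beta(Y/c)\le\beta(Y)\quad(0<c\le1).
\]
Assume that every configuration satisfies
\begin{equation}\label{hyp}
E\le am+\sum_{i:X_i\ne0}\beta(X_i)\Psi_i .
\end{equation}
Then every $f\in C^1(\bd)$ with $\int_{\bd}f\dm=\mu(M)$ satisfies
\[
\Q(f)-\tau\int_{\bd}f^2\dm\le a\mu(M)+\int_{\bd}\beta(f)\dm .
\]
If $f\ge0$, it suffices to assume \eqref{hyp} when $X_0,X_1\ge0$.
\end{prop}

\begin{proof}
\emph{Step 1: the boundary layer.} Fix $\zeta>\tau/2$ with $\II>\zeta$. For large $\lambda$, put $u=\lambda^{-1/2}-\operatorname{dist}(\cdot,\bd)$, and divide the interior of $M$ into
\[
K=\{u<0\},\qquad\Sigma=\{u=0\},\qquad S=\{u>0\}.
\]
Near $S\cup\Sigma$ the function $u$ is smooth, and the second fundamental forms of its level sets, also denoted by $\II$, exceed $\zeta$. Let $\pi$ be the nearest-point projection to $\bd$. On $S\cup\Sigma$ define
\[
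W=\lambda\big(u+\tfrac\zeta2u^2\big),\qquad\varphi=t_\lambda f\circ\pi,\qquad\sigma=\lambda\varphi,\qquad q=\tfrac\tau2\varphi^2+\scalar{(\II-\zeta)^{-1}\nabla\varphi,\nabla\varphi}.
\]
The constant $t_\lambda$ is chosen so that $\int_S\sigma e^{-W}d\mu=\mu(K)$. Since $\lambda e^{-W}1_S\,\mu\to\mu_{\bd}$ weakly, we have $t_\lambda\to1$. Set $W=0$ on $K$.

For a tangent vector $Z$, let $Z^\top$ be its component tangent to the level set of $u$. On $S\cup\Sigma$,
\[
\nabla^2W(Z,Z)\ge\lambda\,\II(Z^\top,Z^\top)+\lambda\zeta\scalar{\nabla u,Z}^2 .
\]
Also $\nabla\varphi\perp\nabla u$ and $|\varphi||Z|\le\frac12(\varphi^2+|Z|^2)$. So, once $\lambda(\zeta-\tau/2)\ge C_0+\tau^2/4$,
\begin{equation}\label{point}
\begin{split}
2\scalar{\nabla\sigma,Z}&+\tau|\sigma||Z|+\big(C_0+\tfrac{\tau^2}4\big)|Z|^2-\nabla^2W(Z,Z)\\
&\le\lambda\Big(\tfrac\tau2\varphi^2+2\scalar{\nabla\varphi,Z^\top}-(\II-\zeta)(Z^\top,Z^\top)\Big)\le\lambda q .
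\end{split}
\end{equation}

Let $\beta_\lambda(y)=\sup_Y\big(\beta(Y)-\lambda(y-Y)^2\big)$. These functions are continuous and decrease to $\beta$ as $\lambda\to\infty$. Put
\[
\Theta=\lambda\varphi^2+\beta_\lambda(\varphi)=\sup_Y\big(\beta(Y)+\lambda(2\varphi Y-Y^2)\big)\ge0 .
\]
Apply Theorem \ref{needle} to $\omega=1_K-\sigma e^{-W}1_S$. We claim that for almost every piece $I$,
\begin{equation}\label{claim}
\int_S(\sigma^2-\lambda q)e^{-W}d\mu_I\le a\mu_I(K)+\liminf_{j\to\infty}\,j\int_{\{0<u<1/j\}}\Theta\,d\mu_I .
\end{equation}
If $I$ is a point of positive mass, then $\omega=0$ there. So the point is not in $K$, and $\sigma=0$ if it is in $S$; thus \eqref{claim} holds. From now on, let $I$ be a geodesic $\gamma:(x_-,x_+)\to M$ with density $\Psi$. We regard functions on $M$ as functions of $x$.

\emph{Step 2: the part of a needle in the layer.} At a critical point of $u\circ\gamma$ lying in $S\cup\Sigma$ we have $u''=\II(\gamma',\gamma')>0$. Hence $\gamma^{-1}(K)$ is empty or an interval $(x_0,x_1)$. In the second case, call $x_i$ a \emph{crossing} if it lies in $(x_-,x_+)$. At a crossing, $c_i:=|u'(x_i)|\in(0,1]$, and beyond it $\gamma$ stays in $S$.

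Define
\[
\widehat\Psi=e^{-W}\Psi,\qquad\Lambda(x)=\int_{x_-}^x\omega\Psi,\qquad X=\Lambda/\widehat\Psi .
\]
Then $\Lambda$ vanishes at both ends of the needle, and $(X\Psi)'=\Psi$ in $K$. In the layer, with $\widehat H=H-W'$, we have $\Lambda'=-\sigma\widehat\Psi$ and $X'+X\widehat H=-\sigma$. There the function
\[
B=2\sigma\Lambda+(\widehat H-\tau)X\Lambda
\]
satisfies
\[
B'=\big(-\sigma^2+2\sigma'X+\tau\sigma X-(X')^2-\tau XX'+(H'-W'')X^2\big)\widehat\Psi .
\]
Using $-(X')^2-\tau XX'\le\tau^2X^2/4$, then \eqref{C0}, and then \eqref{point} with $Z=X\gamma'$, we obtain
\begin{equation}\label{Bprime}
(\sigma^2-\lambda q)\widehat\Psi\le-B' .
\end{equation}

Next, $B$ tends to zero at any end of the needle which is approached through the layer. Say this end is $x_+$, and allow constants to depend on the needle. Since $\widehat H'\le C_0$, the function $\widehat H$ is bounded above near $x_+$, and $\widehat\Psi(y)\le C\widehat\Psi(x)e^{\widehat H(x)(y-x)}$ for $y\ge x$. Therefore
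\[
U(x):=\int_x^{x_+}\widehat\Psi\le\frac{C\widehat\Psi(x)}{1+|\widehat H(x)|}.
\]
As $|\Lambda|\le CU$, it follows that $|B|\le CU\to0$.

If $\gamma$ misses $K$, it meets $\Sigma$ at most once. Integrating \eqref{Bprime} over the whole needle then shows that the left-hand side of \eqref{claim} is non-positive, and \eqref{claim} follows. If $x_1$ is a crossing, then $W'(x_1+)=\lambda c_1$, and we get
\begin{equation}\label{outer}
\int_{x_1}^{x_+}(\sigma^2-\lambda q)\widehat\Psi\le B(x_1+)=\Psi_1\Big((H_1-\tau)X_1^2+\lambda\big(2\varphi(x_1)X_1-c_1X_1^2\big)\Big).
\end{equation}
By reflection, the same estimate holds at a crossing $x_0$.

\emph{Step 3: the part of a needle in $K$.} Suppose that $\gamma$ meets $K$. There is at least one crossing, because $\int\omega\,d\mu_I=0$. We have
\begin{equation}\label{inner}
\sum_{\text{crossings}}(H_i-\tau)X_i^2\Psi_i\le a\mu_I(K)+\sum_{\text{crossings},\,X_i\ne0}\beta(X_i)\Psi_i .
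\end{equation}
If there are two crossings, this is \eqref{hyp}. If, say, only $x_1$ is a crossing, then $X_1=\mu_I(K)/\Psi_1>0$. In that case apply \eqref{hyp} on $[x,x_1]$ to the solution vanishing at $x$, let $x\downarrow x_0$, and use upper semi-continuity. Note that $X_i\Psi_i$ is the integral of $\sigma\widehat\Psi$ beyond the crossing, so $X_i\ge0$ when $f\ge0$.

With $Y=c_iX_i$,
\[
\beta(X_i)+\lambda(2\varphi X_i-c_iX_i^2)\le\frac{\beta(Y)+\lambda(2\varphi Y-Y^2)}{c_i}\le\frac{\Theta(x_i)}{c_i}.
\]
Combining this with \eqref{outer}, \eqref{inner} and $\Theta\ge0$, the left-hand side of \eqref{claim} is at most
\[
a\mu_I(K)+\sum_{\text{crossings}}\Theta(x_i)\Psi_i/c_i .
\]
The sum equals $\lim_jj\int_{\{0<u<1/j\}}\Theta\,d\mu_I$. This proves \eqref{claim}.

\emph{Step 4: the limit.} Integrate \eqref{claim} over the pieces. Since $\Theta\ge0$, Fatou's lemma gives
\[
\int_S(\sigma^2-\lambda q)e^{-W}d\mu\le a\mu(K)+\lambda\int_\Sigma\varphi^2d\mu_\Sigma+\int_\Sigma\beta_\lambda(\varphi)\,d\mu_\Sigma .
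\]
In normal coordinates based on $\Sigma$, we have $d\mu=(1+H_\mu u+O(u^2))\,du\,d\mu_\Sigma$ uniformly in $\lambda$, where $H_\mu$ is that of $\Sigma$. The function $\varphi$ does not depend on $u$. Thus
\[
\int_S\sigma^2e^{-W}d\mu=\lambda\int_\Sigma\varphi^2d\mu_\Sigma+\int_\Sigma(H_\mu-\zeta)\varphi^2d\mu_\Sigma+O(1/\lambda),
\]
and the terms of order $\lambda$ cancel. Bound $\beta_\lambda$ by $\beta_{\lambda_0}$ for a fixed $\lambda_0$, and let $\lambda\to\infty$:
\[
\int_{\bd}\Big(\big(H_\mu-\zeta-\tfrac\tau2\big)f^2-\scalar{(\II-\zeta)^{-1}\nabla f,\nabla f}\Big)\dm\le a\mu(M)+\int_{\bd}\beta_{\lambda_0}(f)\dm .
\]
Finally let $\lambda_0\to\infty$ and $\zeta\downarrow\tau/2$.
\end{proof}

\subsection{Proofs of the inequalities}

\begin{proof}[Proof of Theorem \ref{nonlin}]
Take $a=0$, with $\beta=P$ on $(0,\infty)$ and $\beta=0$ elsewhere. By Lemma \ref{profile}, $\beta$ is continuous and bounded above by a function of linear growth. For $Y>0$ we have $c\beta(Y/c)=YG(Y/c)\le\beta(Y)$. Hypothesis \eqref{hyp} is \eqref{pos}, so Proposition \ref{loc} applies.
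\end{proof}

\begin{proof}[Proof of \eqref{sharp} and of Theorem \ref{rest}]
By homogeneity and continuity in $f$, we may assume that $\int_{\bd}f\dm=\mu(M)$. Let $as+b$ be the tangent line at $s=r$ of the function $\Pi$ in Lemma \ref{through}. Then $\Pi(s)\le as+b$ and $b\ge0$. Splitting a configuration at the zero of $X$, if there is one, the lemma gives
\[
E\le am+b\sum_{i:X_i>0}\Psi_i .
\]
Proposition \ref{loc} with $\beta=b1_{[0,\infty)}$ yields
\begin{equation}\label{final}
\Q(f)-\tau\int_{\bd}f^2\dm\le a\mu(M)+b\,\mu_{\bd}(f\ge0)\le a\mu(M)+bA=\frac{\Pi(r)}r\,\mu(M).
\end{equation}
The three choices of $\Pi$ give the three inequalities.
\end{proof}

\subsection{Equality cases}

We complete the proof of Theorem \ref{main}. Constants on spherical caps give equality, by the definition of $\HH$. Conversely, suppose that equality holds for some $f\not\equiv0$.

If $\int f\dm=0$, solve $\Delta u-\scalar{\nabla V,\nabla u}=0$ with $u_\nu=f$. The Reilly formula, used as in \cite[Section 3.1]{KM} but keeping the curvature term, gives $\Q(f)\le-\rho\int_M|\nabla u|^2d\mu<0$. This is a contradiction.

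So we may assume that $\int f\dm=\mu(M)$. Since $b=-r^2G'(r)>0$, equality in \eqref{final} forces $f\ge0$. Theorem \ref{nonlin} and Jensen's inequality then give
\[
AP(r)=\Q(f)\le\int_{\bd}P(f)\dm\le AP(r).
\]
As $P$ is strictly concave, $f$ is constant. The non-negative quadratic form defined by \eqref{sharp} therefore vanishes on constants. Polarizing, we find that $H_\mu\equiv h:=\HH(r)$, and so $\mu(M)=F(h)A$.

Along each inward normal geodesic, up to its cut point, the weighted Jacobian $j$ of the normal exponential map is a $\CD(\rho,N)$ density with $j(0)=1$ and $j'(0)=-h$ (see \cite{HK,Mi}). Hence $j\le J_h$, and the cut distance is at most $T_h$. Since $\mu(M)=F(h)A$, both are equalities on almost every such geodesic. In particular $T_h<\infty$, so $N<\infty$.

If $N>n$, equality in the Cauchy--Schwarz inequality leading to \eqref{ric} forces $-V'=\frac{N-n}{N-1}(\log J_h)'$ along the geodesic. The right-hand side is unbounded near $T_h$, which is impossible. So $N=n$, and the inradius of $M$ is $T_h$. Kasue's theorem \cite{Ka} states that if $\Ric\ge\rho>0$ and $H_\mu\ge h$ in the unweighted setting, then the inradius is at most $T_h$, with equality only for the ball of radius $T_h$ in the sphere of curvature $\rho/(n-1)$. This concludes the proof. \qed

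\section{Optimality}

\subsection{Thickening an interval}\label{thick}

Let $\rho>0$, and let $N=\infty$ or $N\le0$. Given a model density $\Psi$ on $[-R,R]$, we construct $\CD(\rho,N)$ measures $\mu=\mu_\eps$ on a strictly convex ball $M$ having $[-R,R]$ as a diameter. After normalization, as $\eps\to0$,
\begin{equation}\label{lim}
\begin{gathered}
\mu(M)\to\int\Psi,\qquad\mu_{\bd}\to\Psi(R)\delta_R+\Psi(-R)\delta_{-R},\\
H_\mu\,\mu_{\bd}\to\Psi'(R)\delta_R-\Psi'(-R)\delta_{-R}.
\end{gathered}
\end{equation}
Collapsing onto a model density is also how sharpness is established in \cite{Mi}.

For $N=\infty$, take the Euclidean ball with density $\Psi(x_1)e^{-|x'|^2/\eps^2}$, where $x'\in\R^{n-1}$. Then
\[
H_\mu=\frac{n-1}R+\partial_\nu\log\Psi-\frac{2|x'|^2}{R\eps^2}.
\]
The limiting mean of $2|x'|^2/\eps^2$ at each pole is $n-1$, and \eqref{lim} follows.

For $N\le0$, rescale so that $\rho=1-N$. Then $\Psi(t)=\ell(\cosh t,\sinh t)^{N-1}$ for a linear form $\ell$. In the hyperboloid model of hyperbolic space, with coordinates $(x_0,x_1,x')$, take the ball of radius $R$ about $(1,0,0)$ with density $\psi^{N-n}$, where
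\[
\psi=\big(\ell(x_0,x_1)^2+|x'|^2/\eps^2\big)^{1/2}.
\]
As $\psi$ is convex and $1$-homogeneous, $\nabla^2\psi\ge\psi g$ on the hyperboloid. Hence
\[
\Ric_{\mu,N}=\Ric-(N-n)\nabla^2\psi/\psi\ge(1-N)g .
\]
Substitute $x'=\eps\ell z$. The weight $(1+|z|^2)^{(N-n)/2}$ is integrable on $\R^{n-1}$, which gives the first two limits in \eqref{lim}. Moreover, $H_\mu$ is bounded uniformly in $\eps$, and near a pole it converges to
\[
(n-1)\coth R+(N-n)\frac{\partial_\nu\log\ell+|z|^2\coth R}{1+|z|^2}.
\]
Integration by parts shows that the mean of $|z|^2/(1+|z|^2)$ under this weight is $\frac{n-1}{n-N}$. So the mean of the last display is $(N-1)\partial_\nu\log\ell$, which gives the third limit.

\subsection{The constant is best possible}

If $N=n$ and $\rho>0$, Corollary \ref{mink} forces $\HH(r)>0$, and each such $r$ is realized by a spherical cap. The other values of $N$ are covered by the following.

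\begin{prop}\label{opt}
Let $n\ge2$, $\rho>0$, $s>0$ and $N\in(-\infty,0]\cup(n,\infty]$. There is a sequence of $n$-dimensional $\CD(\rho,N)$ manifolds with $\II>0$, and test functions $f$ on their boundaries, along which
\[
r\to s\qquad\text{and}\qquad\frac{A\,\Q(f)}{(\int f\dm)^2}\to\HH(s).
\]
If $N=\infty$ or $N\le0$, one may take $f\equiv1$.
\end{prop}

\begin{proof}
For $N=\infty$ or $N\le0$, let $h=\HH(s)$, so that $F(h)=s$ and $T_h=\infty$. Thicken $\Psi(x)=J_h(R-x)$ and let $R\to\infty$. Since $J_h$ and $J_h'$ vanish at infinity, \eqref{lim} gives the assertion.

For $n<N<\infty$, rescale so that $\rho=N-1$, and choose $R\in(0,\pi)$ with $\HH(s)=(N-1)\cot R$. On $S^n\subset\R\times\R\times\R^{n-1}$, consider the convex set
\[
K_\eps=\{x_1\ge|x'|/\eps,\ \ x_0\sin R\ge x_1\cos R\},
\]
which lies in an open hemisphere. Give it the density $\psi^{N-n}$, where $\psi=(x_1^2-|x'|^2/\eps^2)^{1/2}$. As $\psi$ is concave and $1$-homogeneous, $\nabla^2\psi\le-\psi g$, so $\CD(N-1,N)$ holds in the interior.

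Let $M\subset\operatorname{int}K_\eps$ be smooth and strictly convex. Put $Z=-\nabla x_0$ and $f=\scalar{Z,\nu}$. We have $\nabla Z=x_0\,\mathrm{Id}$ and $Z\psi=x_0\psi$. Hence, in terms of the weighted divergences on $M$ and $\bd$,
\[
\operatorname{div}_\mu Z=Nx_0,\qquad\nabla f=\II Z^\top,\qquad\operatorname{div}_{\mu_{\bd}}Z^\top=(N-1)x_0-H_\mu f .
\]
Integrating by parts,
\begin{gather*}
\int_{\bd}f\dm=N\int_Mx_0\,d\mu,\\
\Q(f)=(N-1)\int_{\bd}x_0f\dm=(N-1)\int_M\big((N+1)x_0^2-1\big)d\mu .
\end{gather*}
Let $M$ converge to $K_\eps$ in the Hausdorff metric. These integrals converge, and so does $A$, by weak continuity of the surface area of convex bodies. The density vanishes on the lateral boundary of $K_\eps$.

Now let $\eps\to0$. After normalization, $\mu$ converges to $\sin^{N-1}t\,dt$ on the arc $(\cos t,\sin t,0)$, $0\le t\le R$, and $A\to\sin^{N-1}R$. Thus
\[
r\to s,\qquad\int f\dm\to\sin^NR,\qquad\Q(f)\to(N-1)\cos R\,\sin^NR .\qedhere
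\]
\end{proof}

\subsection{The range is best possible}

\begin{prop}\label{fail}
Let $n\ge2$. If $\rho<0$, then \eqref{sharp} fails under $\CD(\rho,N)$ whatever coefficient replaces $r\HH(r)$. If $\rho>0$ and $N\le0$, then \eqref{sharp} fails under $\CD(\rho,N)$.
\end{prop}

\begin{proof}
On a hyperbolic ball of radius $R$, a first spherical harmonic $f$ has mean zero and satisfies
\[
\int H_\mu f^2\dm-\int\scalar{\II^{-1}\nabla f,\nabla f}\dm=(n-1)\tanh R\int f^2\dm>0 .
\]
Rescaling gives the first assertion.

For the second, let $h_*=\sqrt{\rho/|\kappa|}$, fix $h>h_*$, and put $s=F(h)$. As $t\to\infty$, we have $J_h\to0$ and $(\log J_h)'\to-h_*$. Take $\Psi(x)=J_h(R-x)$ on $[-R,R]$, and let $\delta=\Psi(-R)$. As $R\to\infty$, in the notation of Lemma \ref{through},
\[
m=s-\frac\delta{h_*}+o(\delta),\qquad\frac1{\alpha_1}-\frac1{\alpha_0}=\frac1h-\frac\delta{h_*}+o(\delta).
\]
Choose $X$ giving equality in \eqref{maxp}. Thicken the interval, and take $f$ equal to the constants $X_0$ and $X_1$ near the two poles. By \eqref{lim}, the inequality \eqref{sharp} would imply
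\[
\Big(\frac1{\alpha_1}-\frac1{\alpha_0}\Big)^{-1}\le\frac1{1+\delta}\,\HH\Big(\frac m{1+\delta}\Big).
\]
Comparing the terms of first order in $\delta$, and using \eqref{ode}, we get
\[
\frac{h^2}{h_*}+h\le\frac{\rho+\kappa h^2}{1-sh}\Big(s+\frac1{h_*}\Big).
\]
Let $h\to\infty$. Then $s\to0$, and $sh\to1/\theta\in(1,\infty]$ by \eqref{scale}. Dividing by $h^2/h_*$ and passing to the limit gives $1\le\theta$. But $\theta<1$ when $N\le0$.
\end{proof}

\section{Connections to the Brunn--Minkowski Theory}\label{sec:BM}

Let the ambient manifold satisfy $\CD(\rho,N)$ with $\rho>0$ and $N\in[n,\infty]$. Let $K_t$ be smooth strictly convex domains evolving by the Parallel Normal Flow of \cite{KM}, on a time interval where that flow exists, and put $v(t)=\mu(K_t)$. By \cite[Section 6.3]{KM}, $v'$ is the integral of the normal speed over $\partial K_t$, and $v''$ is the form $\Q$ evaluated at that speed. Theorem \ref{main} therefore sharpens the concavity of $Nv^{1/N}$ proved there to
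\[
vv''\le G\Big(\frac{\mu(K_t)}{\mu_{\partial K_t}(\partial K_t)}\Big)(v')^2 .
\]
For geodesic neighborhoods this can be integrated.

\begin{cor}[Sharp Volume Growth]
Suppose that the neighborhoods $K_t=\{d(\cdot,K)\le t\}$ are compact, smooth, strictly convex and disjoint from the ambient boundary for $t\in[0,T]$. Let $h=\HH\big(\mu(K)/\mu_{\partial K}(\partial K)\big)$. Then $T<T_{-h}$, and
\[
\mu(K_t)\le\mu(K)+\mu_{\partial K}(\partial K)\int_0^tJ_{-h}\qquad(0\le t\le T).
\]
\end{cor}

\begin{proof}
By Corollary \ref{mink}, $s=v/v'$ satisfies $s'\ge1-G(s)$. Let $v_*(t)=F(h)+\int_0^tJ_{-h}$. The ratio $s_*=v_*/v_*'$ solves $s_*'=1-G(s_*)$ with $s_*(0)=s(0)$. Since $G$ is smooth, $s\ge s_*$. If $T_{-h}$ is finite, then $s_*$ blows up there, so $T<T_{-h}$. Integrating $(\log v)'\le(\log v_*)'$ gives the inequality.
\end{proof}

For example, let $\mu=e^{-V}dx$ on $\R^n$ with $\nabla^2V\ge\mathrm{Id}$, let $K$ be a smooth strictly convex body, and let $B$ be the unit ball. Define $x$ by $\Phi(x)/\Phi'(x)=\mu(K)/\mu_{\partial K}(\partial K)$. Then
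\[
\frac{\mu(K+tB)}{\mu(K)}\le\frac{\Phi(x+t)}{\Phi(x)}\qquad\text{for all }t\ge0 .
\]
Gaussian half-spaces give equality. This bound holds throughout the class of measures for which \cite{KM2} showed that Ehrhard's inequality can fail.

\end{document}
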